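\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathcal{PP}}
\newcommand{\SPP}{\mathcal{SPP}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\one}{\mathbf{1}}

\title{Product formulas characterize the shifted double staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of shifted plane partitions of shape $\lambda$ with diagonal entries between $t$ and $t+m$ is a product of rational linear factors in $m$ and $t$ if and only if $\lambda$ is a shifted double staircase. The product formula of Hopkins and Lai is the one-term case of an expansion that we prove for every shifted shape. At $t=0$ other shapes also factor, and we give new infinite families of them.
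\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

A \emph{plane partition of shape $\mu$} assigns a nonnegative integer to each box of the Young diagram of $\mu$, so that rows and columns weakly decrease. Write $\PP^m(\mu)$ for the set of those with all entries at most $m$. For an $a\times b$ rectangle, MacMahon~\cite{MacMahon} found
\[
\#\PP^m(a\times b)=\prod_{i=1}^a\prod_{j=1}^b\frac{m+i+j-1}{i+j-1}.
\]
Very few shapes are known to have a formula of this kind; see the survey~\cite{Hopkins}.

This paper concerns shifted shapes. Let $\lambda$ be a strict partition with $n$ parts. A \emph{shifted plane partition of shape $\lambda$} is an array $(\pi_{i,j})_{1\le i\le n,\ i\le j<i+\lambda_i}$ of nonnegative integers with weakly decreasing rows and columns. Those with entries at most $m$ form the set $\SPP^m(\lambda)$. For integers $m,t\ge0$, put
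\[
Z_\lambda(m,t)\coloneqq\#\{\pi\text{ of shifted shape }\lambda:\ t\le\pi_{i,i}\le t+m\text{ for all }i\},
\]
so that $Z_\lambda(m,0)=\#\SPP^m(\lambda)$. Set $\delta_n\coloneqq(n,n-1,\dots,1)$ and
\[
S_n(m)\coloneqq\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1},\qquad
C_k(m)\coloneqq\prod_{1\le i\le j\le k}\frac{m+i+j}{i+j}.
\]
The shapes $\delta_n+\delta_k$ with $0\le k\le n$ are the \emph{shifted double staircases}. For them,
\begin{equation}\label{eq:HL}
Z_{\delta_n+\delta_k}(m,t)=S_n(m)\,C_k(m+2t).
\end{equation}
For $k<n$ this is the formula of Hopkins and Lai~\cite[Theorem 1.2]{HL} for lozenge tilings of the flashlight region $F_{m,n-k,k,t}$; see~\cite[\S5.3]{Okada} for the translation. Okada~\cite{Okada} proved it for all $k\le n$ and lifted it to a character identity.

Our main result is that no other shifted shape has such a formula.

\begin{thm}\label{thm:main}
Let $\lambda$ be a strict partition. The polynomial $Z_\lambda(m,t)$ is a product of linear polynomials with rational coefficients if and only if $\lambda$ is a shifted double staircase.
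\end{thm}

The starting point of the proof is an extension of~\eqref{eq:HL} to all shapes. Throughout, we write $\lambda=\delta_n+\mu$, where $\mu$ is a partition with $\ell\le n$ nonzero parts, and we put $N\coloneqq|\mu|$. For a partition $\kappa$, define
\[
a_\kappa(m,n)\coloneqq\prod_{u\in\kappa}\frac{(m-2c(u))\,(m+2n+2c(u))}{8\,h(u)\,(2n+1+2c(u))},
\]
where $c(u)$ and $h(u)$ are the content and the hook length of the box $u$. Also define
\[
D_{\mu,\kappa}(v)\coloneqq\sum_T\det\left(\binom{v+\mu_i-\alpha_i}{\mu_i-2\alpha_i-i+j}\right)_{i,j=1}^{\ell}.
\]
Here $T$ runs over the semistandard tableaux of shape $\kappa$ with entries at most $\ell$, and $\alpha_i$ is the number of entries of $T$ equal to $i$. Binomial coefficients are polynomials in their upper argument, and are $0$ when the lower argument is negative. Note that $D_{\mu,\kappa}$ does not depend on $n$ and has degree at most $N-2|\kappa|$.

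\begin{thm}\label{thm:expansion}
For every strict partition $\lambda=\delta_n+\mu$,
\[
Z_\lambda(m,t)=S_n(m)\sum_\kappa a_\kappa(m,n)\,D_{\mu,\kappa}(t+m/2),
\]
where $\kappa$ runs over partitions with at most $\ell$ parts and $|\kappa|\le N/2$. If $\mu=\delta_k$, only the term $\kappa=\varnothing$ is nonzero, and it gives~\eqref{eq:HL}.
\end{thm}

For example,
\[
Z_{(3,2)}(m,t)=S_2(m)\cdot\frac{5(m+2t+3)^2-(m+2)^2-1}{40},
\]
and the last factor is irreducible.

The proof of Theorem~\ref{thm:expansion} shows that the factorization in~\eqref{eq:HL} comes from the invariance of an odd orthogonal character under its Weyl group. Using a symplectic character instead gives a refinement with one more parameter.

\begin{thm}\label{thm:refined}
Let $m$ be even and let $0\le p\le n$. Among the arrays counted by $Z_{\delta_n+\delta_k}(m,t)$, the number for which exactly $p$ of the integers $\pi_{i,i}-t$ are odd is
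\[
\binom np\prod_{i=1}^p\frac{m+i-1}{m+n+i}\cdot C_n(m)\,C_k(m+2t).
\]
\end{thm}

The case $p=0$ is a specialization of~\cite[Theorem 3.1(2)]{Okada}.

Theorem~\ref{thm:main} needs the parameter $t$. Indeed, Proctor~\cite{Proctor83} showed that the \emph{shifted trapezoid} $\tau\coloneqq(2a+d-1,2a+d-3,\dots,d+1)$ satisfies
\[
\#\SPP^m(\tau)=R_{a,d}(m)\coloneqq\#\PP^m\big(a\times(a+d)\big).
\]
One might guess that trapezoids and double staircases are the only shapes that factor at $t=0$. They are not.

\begin{thm}\label{thm:new}
For all $a,d\ge1$, with $c\coloneqq a+2$,
\begin{align*}
\#\SPP^m(2a+d-1,\dots,d+3,d+1,1)&=R_{a,d}(m)\,\frac{dm+2a+d}{2a+d},\\
\#\SPP^m(2a+4,\dots,8,6,2,1)&=R_{a,5}(m)\,\frac{(m+c)(m+c+1)(5m+2c+1)}{c(c+1)(2c+1)},\\
\#\SPP^m(2a+3,\dots,7,5,2,1)&=R_{a,4}(m)\,\frac{(m+c)\big(5(m+c)^2-c^2-1\big)}{c(4c^2-1)}.
\end{align*}
In each shape the first $a$ parts decrease in steps of $2$.
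\end{thm}

The first two lines are product formulas. To our knowledge they are new, apart from small cases; for $d\le2$ the first shape is a double staircase. The third polynomial splits over $\mathbb Q$ exactly when the Pell equation $c^2-5x^2=-1$ has an integer solution $x$, and then all its roots are integers. This happens for infinitely many $c$. The first example is $(75,73,\dots,7,5,2,1)$, where the three extra roots are $-21$, $-38$ and $-55$.

So at $t=0$ the classification of individual shapes involves Diophantine conditions. A converse does hold once $n$ is allowed to grow.

\begin{thm}\label{thm:eventual}
Fix a positive integer $q$ and a partition $\mu$ that is not of the form $\delta_k$ with $k\ge0$. There are only finitely many $n$ for which all roots of the polynomial $\#\SPP^m(\delta_n+\mu)$ lie in $\frac1q\mathbb Z$.
\end{thm}

The case $q=2$ is the condition on roots used in~\cite{Hopkins} to define a product formula.

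We now outline the proof of Theorem~\ref{thm:main}. The top-degree part of $Z_\lambda$ is a Wronskian of hyperbolic sines and cosines. If $Z_\lambda$ splits, the zeros of this Wronskian are forced to satisfy a system of equilibrium equations. These equations push the outermost zero too far out to be compatible with the roots of $\#\PP^t(\mu)$, unless $\mu$ is a staircase.

Wronskians of this type come from soliton theory~\cite{BL}, and we borrow several ideas from that subject. These are the triangular multiplicities of zeros~\cite{DG}, the Gram matrix form of the Wronskian~\cite{KM}, the counting of real zeros by parity data of a partition~\cite{GG}, and equilibrium equations of Stieltjes type~\cite{FJ}. Except for an identity of Crum, we prove the versions that we use.

Section~\ref{sec:background} reviews earlier work and states the results that we quote. Section~\ref{sec:proof} contains the proofs.

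\section{Background on counting shifted plane partitions}\label{sec:background}

\subsection{Formulas for arbitrary shapes}

Let $\Omega_\mu(t)$ be the polynomial $\#\PP^t(\mu)$, which has degree $N$. MacMahon's determinant~\cite{MacMahon} is
\begin{equation}\label{eq:MacMahon}
\Omega_\mu(t)=\det\left(\binom{t+\mu_i}{\mu_i-i+j}\right)_{i,j=1}^\ell=D_{\mu,\varnothing}(t).
\end{equation}
Fomin and Kirillov~\cite[Theorem 2.1]{FK} proved that
\[
N!\,\Omega_\mu(t)=\sum(t+r_1)\cdots(t+r_N),
\]
where the sum is over the reduced words $r_1\cdots r_N$ of the dominant permutation with code $\mu$. If $\mu\subseteq\delta_\ell$, this is a permutation of $\ell+1$ letters, so $1\le r_i\le\ell$. Hence
\begin{equation}\label{eq:roots}
\text{if }\mu\subseteq\delta_\ell,\text{ then every real root of }\Omega_\mu\text{ lies in }[-\ell,-1].
\end{equation}

For shifted shapes the standard tool is the minor summation formula of Okada and Stembridge~\cite{Okada89,Stembridge}. Let $f_1,\dots,f_n$ be functions on a finite ordered set. For even $n$,
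\begin{equation}\label{eq:minor}
\sum_{x_1>\dots>x_n}\det\big(f_i(x_j)\big)=\Pf\Big(\sum_{x>x'}\big(f_i(x)f_j(x')-f_j(x)f_i(x')\big)\Big).
\end{equation}
For odd $n$, the matrix on the right is bordered by a last column with entries $\sum_xf_i(x)$. More recently, Byun~\cite{Byun} expressed the square of $\#\SPP^m(\lambda)$ as a determinant, and Marberg, Morales and Yu~\cite{MMY} related these numbers to pipe dreams for involutions.

The leading coefficient of $\#\SPP^m(\lambda)$ is the number of standard shifted tableaux divided by $|\lambda|!$. By~\cite{Thrall}, it equals $1/H(\lambda)$, where
\begin{equation}\label{eq:Thrall}
H(\lambda)\coloneqq\prod_i\lambda_i!\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.
\end{equation}

\subsection{Product formulas for specific shapes}

\subsubsection{Staircases}
Macdonald~\cite[I.5, Examples 16 and 17]{Macdonald} proved the Schur function identity
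\begin{equation}\label{eq:Macdonald}
\sum_{\nu\subseteq(m^n)}s_\nu(x_1,\dots,x_n)=\frac{\det\big(x_i^{j-1}-x_i^{m+2n-j}\big)}{\det\big(x_i^{j-1}-x_i^{2n-j}\big)}.
\end{equation}
The denominator is $\pm\prod_i(1-x_i)\prod_{i<j}(x_i-x_j)(1-x_ix_j)$. At $x_1=\dots=x_n=1$ both sides equal $\#\SPP^m(\delta_n)=S_n(m)$. A companion identity of Krattenthaler~\cite[(3.6)]{Kratt} states that, for $b\ge1$,
\begin{equation}\label{eq:Kratt}
\sum_{\substack{\nu\subseteq((2b)^n)\\ \nu\text{ has }p\text{ odd parts}}}s_\nu(x)=(x_1\cdots x_n)^b\,\mathrm{sp}_{(b^{n-p},(b-1)^p)}(x),
\end{equation}
where $\mathrm{sp}$ denotes an irreducible character of $\mathrm{Sp}(2n)$. For unshifted staircases, Proctor~\cite{Proctor88} showed that $\Omega_{\delta_k}(t)=C_k(2t)$.

\subsubsection{Shifted trapezoids}
Ciucu~\cite{Ciucu15} reproved and extended the trapezoid formula by observing that the entries in~\eqref{eq:minor} simplify for these shapes. We use his observation to prove Theorem~\ref{thm:new}, together with Schur's identity (see~\cite{Stembridge})
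\begin{equation}\label{eq:Schur}
\Pf\Big(\frac{p_i-p_j}{p_i+p_j}\Big)_{i,j=1}^{2r}=\prod_{i<j}\frac{p_i-p_j}{p_i+p_j}.
\end{equation}

\subsubsection{Shifted double staircases}
Hopkins and Lai used the free boundary condensation of Ciucu~\cite{Ciucu20}, who had treated part of the parameter range. Okada evaluated Pfaffians built from intermediate symplectic characters. Neither paper gives a converse. Our proof of~\eqref{eq:HL} does not rely on either one.

\section{Proof of the main results}\label{sec:proof}

\subsection{The expansion}

Put $\rho\coloneqq(n-1,\dots,1,0)$ and $\one\coloneqq(1,\dots,1)$, and define
\[
F_i(l)\coloneqq\binom{l+\mu_i}{\lambda_i-1},\qquad G(l_1,\dots,l_n)\coloneqq\det\big(F_i(l_j)\big)_{i,j=1}^n.
\]

\begin{lemma}\label{lem:diag}
The number of shifted plane partitions of shape $\lambda$ with diagonal $\nu=(\nu_1,\dots,\nu_n)$ is $G(\nu+\rho)$.
\end{lemma}

\begin{proof}
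Encode row $i$ as a path with unit east and south steps from $(0,\nu_i-i)$ to $(\lambda_i-1,-i)$, whose $r$th east step has height $\pi_{i,i+r}-i$. The columns weakly decrease exactly when the paths are disjoint. The number of paths from $(0,\nu_j-j)$ to $(\lambda_i-1,-i)$ is $F_i(\nu_j+n-j)$. Disjoint paths must join these points in order, so the Lindstr\"om--Gessel--Viennot lemma applies.
\end{proof}

We let $\theta_j$ act on polynomials in $l_1,\dots,l_n$ as $\partial/\partial l_j$. Then every power series in the $\theta_j$ acts as well. In particular, $x_j=e^{\theta_j}$ is the unit shift of $l_j$, and $L_j\coloneqq x_j-2+x_j^{-1}$ is the central second difference.

\begin{lemma}\label{lem:mean}
Let $w$ be a finitely supported function on partitions with at most $n$ parts. Suppose that
\[
\sum_\nu w(\nu)s_\nu(x)=(x_1\cdots x_n)^{m/2}\chi(x),
\]
where $\chi$ is unchanged when any one $x_i$ is inverted. Then $\chi=\sum_\kappa\chi_\kappa\,s_\kappa(L_1,\dots,L_n)$ for some scalars $\chi_\kappa$, with $\chi_\varnothing=\chi(\one)$, and
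\[
\sum_\nu w(\nu)\,G(\nu+\rho+t\one)=\sum_\kappa\chi_\kappa\,D_{\mu,\kappa}(t+m/2).
\]
If $\mu=\delta_k$, the right side equals $\chi(\one)\,C_k(m+2t)$.
\end{lemma}

\begin{proof}
As a power series, $\chi$ is symmetric and is even in each $\theta_i$. Since $L_i$ is even and starts with $\theta_i^2$, the expansion exists.

For an antisymmetric polynomial $P$ we have $n!\,P(\beta+t\one)=\big(\det(x_i^{\beta_j})P\big)(t\one)$. Apply this to $P=G$ with $\beta=\nu+\rho$, and to $P=s_\nu(x)G$ with $\beta=\rho$. This gives
\[
G(\nu+\rho+t\one)=\big(s_\nu(x)G\big)(\rho+t\one).
\]
The weighted sum is therefore $(\chi G)(\rho+v\one)$, where $v=t+m/2$.

Since $s_\kappa$ is symmetric,
\begin{equation}\label{eq:rows}
s_\kappa(L_1,\dots,L_n)\,G=\sum_T\det\big((L^{\alpha_i}F_i)(l_j)\big),
\end{equation}
where $T$ runs over semistandard tableaux of shape $\kappa$ with entries at most $n$. We have $L\binom{l+a}{b}=\binom{l+a-1}{b-2}$. Set $l_j=v+n-j$ and take successive differences of columns. The $(i,j)$ entry becomes $\binom{v+\mu_i-\alpha_i}{\mu_i-2\alpha_i-i+j}$. If $\mu_n=0$, the last row is $(0,\dots,0,1)$ when $\alpha_n=0$, and is zero otherwise. Repeating this reduces the size to $\ell$, so~\eqref{eq:rows} evaluates to $D_{\mu,\kappa}(v)$.

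Now let $\mu=\delta_k$. For $i\le k$ we have $LF_i=F_{i+1}$, where $F_{n+1}\coloneqq0$. For $i>k$, the polynomials $F_{i+1},\dots,F_n$ span all polynomials of degree less than $\deg F_i$. In both cases $LF_i$ lies in the span of $F_{i+1},\dots,F_n$. If $\kappa\ne\varnothing$, then in each determinant of~\eqref{eq:rows} the last row with $\alpha_i>0$ is a combination of the rows below it. So $D_{\delta_k,\kappa}=0$. The remaining term is $\chi(\one)\,\Omega_{\delta_k}(v)$, by~\eqref{eq:MacMahon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $w$ be the indicator function of $\nu\subseteq(m^n)$, and put $b\coloneqq m/2$. By~\eqref{eq:Macdonald},
\[
\chi=\frac{\det\big(U_{b+n-j}(L_i)\big)}{\det\big(U_{n-j}(L_i)\big)},\qquad
U_b(L)\coloneqq\frac{\sinh((2b+1)\theta/2)}{\sinh(\theta/2)}=\sum_{r\ge0}\frac{2b+1}{2r+1}\binom{b+r}{2r}L^r.
\]
The last equality is the usual Chebyshev expansion. Lemma~\ref{lem:mean} applies, and $\chi_\varnothing=S_n(m)$. It remains to show that $\chi_\kappa=a_\kappa\chi_\varnothing$. This is an instance of the binomial formula of~\cite{OO}, and we check it directly.

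The denominator of $\chi$ is the Vandermonde determinant in the $L_i$. With $r_i\coloneqq\kappa_i+n-i$, the Cauchy--Binet formula gives
\[
\chi_\kappa=\det\left(\frac{2(b+n-j)+1}{2r_i+1}\binom{b+n-j+r_i}{2r_i}\right).
\]
This is a polynomial in $b$, so we may take $b$ to be a large integer. For $0\le e\le n-1$, the binomial coefficient $\binom{b+e+r}{2r}$ equals $(b+r)!/\big((b+n-1-r)!\,(2r)!\big)$ times a polynomial in $r$ of degree $n-1$. Hence, up to a factor independent of $\kappa$,
\[
\chi_\kappa=\prod_{i<j}(r_i-r_j)\prod_i\frac{(b+r_i)!}{(b+n-1-r_i)!\,(2r_i+1)!}.
\]
Divide by the case $\kappa=\varnothing$. By the hook-content formula, the first product contributes $\prod_{u\in\kappa}(n+c(u))/h(u)$. The second contributes
\[
\prod_{u\in\kappa}\frac{(b+n+c(u))(b-c(u))}{(2n+2c(u))(2n+2c(u)+1)}.
\]
Together these give $a_\kappa(m,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
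The case $m=0$ follows from~\eqref{eq:HL}, so let $m=2b>0$. Apply Lemma~\ref{lem:mean} to~\eqref{eq:Kratt}. The count is $C_k(m+2t)$ times the dimension of the representation with highest weight $(b^{n-p},(b-1)^p)$. By Weyl's formula, this dimension is proportional to $\prod_il_i\prod_{i<j}|l_i^2-l_j^2|$, where $\{l_i\}=\{b,\dots,b+n\}\setminus\{b+p\}$. As a function of $p$ it is therefore proportional to
\[
\frac1{p!\,(n-p)!\,(m+p)(m+p+1)\cdots(m+p+n)}.
\]
At $p=0$ the dimension is $C_n(m)$, and the formula follows.
\end{proof}

\subsection{The top-degree part}

Put $v\coloneqq t+m/2$ and $M\coloneqq m+n$, and regard $E\coloneqq Z_\lambda/S_n$ as a polynomial in $v$ and $M$. We have $(m-2c)(m+2n+2c)=M^2-(n+2c)^2$. So Theorem~\ref{thm:expansion} shows that
\begin{equation}\label{eq:E}
E\text{ is even in }M,\qquad E\text{ has total degree }N,\qquad E(v,n)=\Omega_\mu(v).
\end{equation}
Let $E^{\mathrm{top}}$ be the homogeneous part of degree $N$, and put $P_\lambda(y)\coloneqq E^{\mathrm{top}}(y,2)$. This polynomial has degree exactly $N$, and $P_\lambda(-y)=(-1)^NP_\lambda(y)$.

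From now on $\theta$ is a real variable. For a positive integer $p$, let
\[
\varphi_p(\theta)\coloneqq e^{p\theta}-(-1)^pe^{-p\theta},\qquad W_\lambda\coloneqq\Wr(\varphi_{\lambda_1},\dots,\varphi_{\lambda_n}),
\]
where $\Wr$ is the Wronskian. The symbol $\doteq$ means equality up to a nonzero constant factor.

\begin{lemma}\label{lem:wronskian}
We have $W_\lambda(\theta)\doteq(\cosh\theta)^{|\lambda|}P_\lambda(\tanh\theta)$. All real roots of $P_\lambda$ lie in $(-1,1)$.
\end{lemma}

\begin{proof}
Put $A\coloneqq t$ and $B\coloneqq t+m$. By Lemma~\ref{lem:diag} and a Riemann sum, the top homogeneous part of $Z_\lambda$ satisfies
\[
Z_\lambda^{\mathrm{top}}\doteq\int_{B>u_1>\dots>u_n>A}\det\big(u_j^{\lambda_i-1}\big)\,du.
\]
For $B>A\ge0$ the integrand is positive. Taking $m=2$ and $t=y-1$ shows that $P_\lambda(y)\ne0$ for $y\ge1$. By parity, the same holds for $y\le-1$.

Identity~\eqref{eq:Macdonald} can be written as
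\[
\sum_{K>l_1>\dots>l_n\ge0}\det\big(x_i^{l_j}\big)=\pm\frac{\det\big((x_i-1)^{j-1}-x_i^{K+n-1}(x_i^{-1}-1)^{j-1}\big)}{\prod_i(1-x_i)\prod_{i<j}(1-x_ix_j)},
\]
where we have performed column operations in the numerator. Fix $B>A>0$. Put $x_i=e^{\varepsilon\lambda_i}$ with $\varepsilon K=\log(B/A)$, multiply by $\varepsilon^n$, and let $K\to\infty$. After the substitution $u_j=Ae^{\varepsilon l_j}$, we obtain
\[
Z_\lambda^{\mathrm{top}}\doteq\det\big(\lambda_i^{j-1}B^{\lambda_i}-(-\lambda_i)^{j-1}A^{\lambda_i}\big).
\]
This is an identity of polynomials, so we may set $B=e^\theta$ and $A=-e^{-\theta}$. The determinant becomes $W_\lambda$. Also $m=2\cosh\theta$ and $v=\sinh\theta$, so the left side is a constant multiple of $(2\cosh\theta)^{n(n+1)/2}E^{\mathrm{top}}(\sinh\theta,2\cosh\theta)$.
\end{proof}

\begin{lemma}\label{lem:count}
At each real $\theta$, the order of vanishing of $W_\lambda$ is $\binom{k+1}2$ for an integer $k=k_\lambda(\theta)\ge0$. Moreover:
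\begin{enumerate}
\item[(a)] inserting a new part into $\lambda$ changes $k_\lambda(\theta)$ by at most $1$;
\item[(b)] $\sum_{\theta\in\mathbb R}\lceil k_\lambda(\theta)/2\rceil$ is at most the number of odd parts of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the span of the $\varphi_{\lambda_i}$. The orders of vanishing at $\theta$ of the nonzero elements of $V$ form a set $O$ of $n$ integers. Since $V$ is closed under taking second derivatives,
\[
O=\{0,2,\dots,2a-2\}\cup\{1,3,\dots,2b-1\}\quad\text{with }a+b=n.
\]
Put $k\coloneqq\max(a-b-1,\,b-a)$. Then
\[
O=\{0,1,\dots,n-k-1\}\cup\{n-k+1,n-k+3,\dots,n+k-1\}.
\]
The Wronskian vanishes to order $\sum_{o\in O}o-\binom n2=\binom{k+1}2$. Inserting a part adds one element to $O$, which changes $a-b$ by $\pm1$. This proves (a).

The nullity of the Wronskian matrix at $\theta$ is the number of elements of $O$ that are at least $n$. That number is $\lceil k/2\rceil$. The polynomials $q_j(z)\coloneqq\prod_{r\ne j}(z+\lambda_r)$ form a basis for the polynomials of degree less than $n$. So the matrix $\big(q_j(d/d\theta)\varphi_{\lambda_i}\big)$ has the same nullity. Multiply its $j$th column by $e^{\lambda_j\theta}$, and divide its $i$th row by $\prod_r(\lambda_i+\lambda_r)$. The result is the real symmetric matrix
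\[
\Gamma(\theta)=\operatorname{diag}(d_1,\dots,d_n)+\left(\frac{e^{(\lambda_i+\lambda_j)\theta}}{\lambda_i+\lambda_j}\right),\qquad
d_i=(-1)^{\lambda_i+1}\frac{\prod_{r\ne i}(\lambda_r-\lambda_i)}{\prod_r(\lambda_r+\lambda_i)}.
\]
The sign of $d_i$ is $(-1)^{\lambda_i+1+n-i}=(-1)^{\mu_i}$.

For $\theta'>\theta$, the difference $\Gamma(\theta')-\Gamma(\theta)$ is the Gram matrix of the functions $e^{\lambda_iz}$ on $[\theta,\theta']$, so it is positive definite. Hence each ordered eigenvalue of $\Gamma(\theta)$ is strictly increasing in $\theta$. As $\theta\to-\infty$ the eigenvalues tend to the $d_i$. Only those with a negative limit can vanish, and each does so at most once. This proves (b).
\end{proof}

We also need Crum's identity~\cite{Crum}. If $p$ is not a part of $\lambda$, then $\psi\coloneqq\Wr(\varphi_{\lambda_1},\dots,\varphi_{\lambda_n},\varphi_p)/W_\lambda$ satisfies
\begin{equation}\label{eq:Crum}
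\psi''/\psi=p^2-2(W_\lambda'/W_\lambda)'.
\end{equation}

\begin{lemma}\label{lem:real}
Suppose that $\mu\ne\varnothing$ and that all roots of $P_\lambda$ are real. Let $y_1>y_2>\cdots$ be the distinct roots. Write $y_j=\tanh\theta_j$ and $k_j\coloneqq k_\lambda(\theta_j)$.
\begin{enumerate}
\item[(a)] Column $r$ of $\mu$ has length $\sum_j\max(k_j-r+1,0)$. In particular, $\sum_jk_j=\ell$ and $\mu\subseteq\delta_\ell$.
\item[(b)] For every $i$, we have $(n+1)\tanh\theta_i=\sum_{j\ne i}k_j\coth(\theta_i-\theta_j)$.
\item[(c)] If $y_1>0$, then $k_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\lambda$ be obtained from $\lambda$ by inserting the part $p\coloneqq n+1-\ell$. Then $\tilde\lambda=\delta_{n+1}+\tilde\mu$, where $\tilde\mu$ is $\mu$ with its first column deleted. The numbers of odd parts of $\mu$ and of $\tilde\mu$ add up to $\ell$.

Put $\tilde k_j\coloneqq k_{\tilde\lambda}(\theta_j)$. By Lemma~\ref{lem:count}(a), $\tilde k_j\ge k_j-1$. Applying Lemma~\ref{lem:count}(b) to both shapes gives
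\[
\sum_jk_j\le\sum_j\lceil k_j/2\rceil+\sum_j\lceil\tilde k_j/2\rceil\le\ell.
\]
All roots of $P_\lambda$ are real, so $N=\sum_j\binom{k_j+1}2$. Therefore
\[
N-\ell=\deg P_{\tilde\lambda}\ge\sum_j\binom{\tilde k_j+1}2\ge\sum_j\binom{k_j}2=N-\sum_jk_j\ge N-\ell.
\]
Equality holds throughout. Thus $\sum_jk_j=\ell$, we have $\tilde k_j=k_j-1$, and $P_{\tilde\lambda}$ has no roots other than the $y_j$. The column lengths in (a) follow by induction on the number of columns. They strictly decrease until they reach $0$, so $\mu\subseteq\delta_\ell$.

By Lemma~\ref{lem:wronskian}, we now have
\[
\psi\doteq(\cosh\theta)^p\prod_j(\tanh\theta-y_j)^{-k_j}\doteq(\cosh\theta)^{n+1}\prod_j\sinh(\theta-\theta_j)^{-k_j}.
\]
The right side of~\eqref{eq:Crum} is a constant plus the derivative of a meromorphic function, so its residues vanish. The residue of $\psi''/\psi$ at $\theta_i$ is
\[
-2k_i\Big((n+1)\tanh\theta_i-\sum_{j\ne i}k_j\coth(\theta_i-\theta_j)\Big).
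\]
This proves (b).

If $k_1\ge2$, then (b) also applies to $\tilde\lambda$ at $\theta_1$, and gives
\[
(n+2)\tanh\theta_1=\sum_{j\ne1}(k_j-1)\coth(\theta_1-\theta_j).
\]
Subtracting this from (b) for $\lambda$, we get $-\tanh\theta_1=\sum_{j\ne1}\coth(\theta_1-\theta_j)\ge0$. So $y_1\le0$, which proves (c).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Double staircases have a product formula by Theorem~\ref{thm:expansion}. Conversely, suppose that $Z_\lambda$ is a product of rational linear factors. Then so is $E$. By~\eqref{eq:E}, $E$ has degree $N$ in $v$ alone, so
\[
E\doteq\prod_{r=1}^N\big(v-\tfrac12z_rM+\gamma_r\big)
\]
with $z_r,\gamma_r\in\mathbb Q$. The $z_r$ are the roots of $P_\lambda$. We may assume $\mu\ne\varnothing$, and we use the notation of Lemma~\ref{lem:real}.

If $P_\lambda$ has only one distinct root, then $\mu=\delta_{k_1}$ by Lemma~\ref{lem:real}(a), and we are done. Suppose it has more than one. The roots are symmetric about $0$, so $y_1>0$ and $\ell\ge2$. Also $k_1=1$, by Lemma~\ref{lem:real}(c). We will reach a contradiction.

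Let $v-\frac12y_1M+\gamma$ be a factor of $E$. Since $E$ is even in $M$, the polynomial $v+\frac12y_1M+\gamma$ is also a factor. Setting $M=n$, we find two real roots of $\Omega_\mu$ at distance $y_1n$ from each other. Since $\mu\subseteq\delta_\ell$, statement~\eqref{eq:roots} gives
\begin{equation}\label{eq:upper}
y_1\le\frac{\ell-1}n.
\end{equation}

Next, use $\coth(\theta_i-\theta_j)=y_i+(1-y_i^2)/(y_i-y_j)$ to rewrite Lemma~\ref{lem:real}(b) as
\[
(n+1-\ell+k_i)\frac{y_i}{1-y_i^2}=\sum_{j\ne i}\frac{k_j}{y_i-y_j}.
\]
For $y_i>0$, multiply by $y_i$ and combine the terms for $y_j$ and $-y_j$. This gives
\begin{equation}\label{eq:equilibrium}
(n+1-\ell+k_i)\frac{y_i^2}{1-y_i^2}=\ell-\frac32k_i+\sum_{\substack{j\ne i\\ y_j>0}}\frac{2k_jy_j^2}{y_i^2-y_j^2}.
\end{equation}
Let $\eta\ge0$ be the value of the last sum when $i=1$. By~\eqref{eq:upper} and~\eqref{eq:equilibrium},
\begin{equation}\label{eq:key}
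\ell-\frac32+\eta\le\frac{n+2-\ell}{n+1-\ell}\cdot\frac{(\ell-1)^2}{n+\ell-1}.
\end{equation}

\emph{Case 1: $n>\ell$.} The right side of~\eqref{eq:key} is at most $3(\ell-1)^2/(4\ell)$. This is less than $\ell-\frac32$ because $\ell^2>3$, a contradiction.

\emph{Case 2: $n=\ell$ and $y_2>0$.} The right side of~\eqref{eq:key} equals $\ell-\frac32+\frac1{4\ell-2}$, so $\eta\le\frac16$. Put $z\coloneqq y_2^2/(y_1^2-y_2^2)$, and note that $z\ge y_2^2/(1-y_2^2)$. In~\eqref{eq:equilibrium} with $i=2$, the term $j=1$ equals $-2-2z$, and the other terms of the sum are positive. The roots $\pm y_1$ and $\pm y_2$ show that $\ell\ge2+2k_2$. Hence
\[
(1+k_2)z\ge\ell-\tfrac32k_2-2-2z\ge\tfrac12k_2-2z.
\]
So $z\ge k_2/(6+2k_2)\ge\frac18$. Then $\eta\ge2z\ge\frac14$, a contradiction.

\emph{Case 3: $n=\ell$ and $y_1$ is the only positive root.} Now $\eta=0$, and~\eqref{eq:equilibrium} gives $y_1^2=(2\ell-3)/(2\ell+1)$. This fraction is in lowest terms and $y_1$ is rational, so $2\ell-3$ and $2\ell+1$ are both squares. But no two positive squares differ by $4$.
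\end{proof}

\subsection{The case \texorpdfstring{$t=0$}{t=0}}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Let $\lambda$ consist of the trapezoid $\tau$ followed by $\delta_e$, where $e\in\{0,1,2\}$ and $e\le d$. Thus $n=a+e$. Put
\[
\sigma\coloneqq2a+d,\qquad A\coloneqq\frac d2-e,\qquad B\coloneqq m+\frac\sigma2,
\]
and
\[
g_p(x)\coloneqq\binom{x+(p-1)/2}{p},\qquad f_p(x)\coloneqq g_p(x)-g_p(x-1)=\binom{x+(p-3)/2}{p-1}.
\]
Substitute $x=l-n+1+\sigma/2$ in Lemma~\ref{lem:diag}. For $i\le a$, the polynomial $F_i$ becomes $f_{\lambda_i}$. The last $e$ rows can be changed to $f_e,\dots,f_1$ by unitriangular row operations. Hence
\[
\#\SPP^m(\lambda)=\sum_{B\ge x_1>\dots>x_n>A}\det\big(f_{\lambda_i}(x_j)\big),
\]
where the $x_j$ lie in $A+\mathbb Z$.

Define an alternating bilinear form on polynomials by
\[
Q(g,h)\coloneqq\sum_{x=A+1}^B\big(g(x)h(x-1)-g(x-1)h(x)\big).
\]
Write $\langle h_1,\dots,h_r\rangle\coloneqq\Pf\big(Q(h_i,h_j)\big)$, where $g_0=1$ is appended to the list if $r$ is odd. This expression is multilinear and alternating. With $A_p\coloneqq g_p(A)$, formula~\eqref{eq:minor} reads
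\[
\#\SPP^m(\lambda)=\langle g_{\lambda_1}-A_{\lambda_1},\dots,g_{\lambda_n}-A_{\lambda_n}\rangle.
\]
If $p$ is a part of $\tau$, then $g_p$ vanishes at $-d/2,-d/2+1,\dots,d/2$, so $A_p=0$.

For $p\ge1$ we have $p\,g_p(x)=(x-\frac12+\frac p2)f_p(x)$ and $p\,g_p(x-1)=(x-\frac12-\frac p2)f_p(x)$. It follows that the sum defining $Q(g_p,g_q)$ telescopes:
\begin{equation}\label{eq:Q}
Q(g_p,g_q)=\frac{p-q}{p+q}\big(g_p(B)g_q(B)-A_pA_q\big).
\end{equation}
This also holds for $q=0$. Let $\mathbf g$ denote the list $g_{\tau_1},\dots,g_{\tau_a}$. By~\eqref{eq:Schur}, $\langle\mathbf g\rangle=\prod_ig_{\tau_i}(B)\prod_{i<j}\frac{\tau_i-\tau_j}{\tau_i+\tau_j}$ for every $e$. The case $e=0$ identifies this number as $R\coloneqq R_{a,d}(m)$.

Put $B_p\coloneqq g_p(B)\prod_i\frac{\tau_i-p}{\tau_i+p}$ and $X\coloneqq2m+\sigma$. The products telescope, so
\[
B_0=1,\qquad B_1=\frac{dX}{2\sigma},\qquad B_2=\frac{(d^2-1)(X^2-1)}{8(\sigma^2-1)}.
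\]
We now expand each Pfaffian in the terms $A_pA_q$ of~\eqref{eq:Q}. These terms occur only among the last three indices, so the expansion is linear in them. By~\eqref{eq:Schur}, for $2\ge p>q\ge0$,
\begin{align*}
\langle\mathbf g,g_p,g_q\rangle&=R\,\tfrac{p-q}{p+q}(B_pB_q-A_pA_q)&&(a\text{ even}),\\
\langle\mathbf g,g_p\rangle&=R\,B_p&&(a\text{ odd}),\\
\langle\mathbf g,g_2,g_1,g_0\rangle&=R\big(\tfrac13B_1B_2-\tfrac13A_1A_2+A_2B_1-A_1B_2\big)&&(a\text{ odd}).
\end{align*}
For either parity of $a$, multilinearity now gives
\[
\frac{\#\SPP^m(\lambda)}R=
\begin{cases}
B_1-A_1&\text{if }e=1,\\
\frac13(B_1B_2-A_1A_2)+A_2B_1-A_1B_2&\text{if }e=2.
\end{cases}
\]
If $e=1$, then $A_1=(d-2)/2$, and we obtain the first formula. If $e=2$, then $A_1=(d-4)/2$ and $A_2=(d-3)(d-5)/8$. For $d=5$ the ratio is $B_2(\frac13B_1-\frac12)$, with $\sigma=2c+1$. For $d=4$ it is $B_1(\frac13B_2-\frac18)$, with $\sigma=2c$. These simplify to the second and third formulas.
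\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
Let $E_n(m)\coloneqq\#\SPP^m(\delta_n+\mu)/S_n(m)$. This polynomial has degree $N$, and $E_n(0)=1$. By Theorem~\ref{thm:expansion}, as $n\to\infty$ it converges coefficientwise to
\[
E_\infty(m)=\sum_\kappa D_{\mu,\kappa}(m/2)\prod_{u\in\kappa}\frac{m-2c(u)}{8h(u)}.
\]
The term indexed by $\kappa$ has degree at most $N-|\kappa|$, and the term $\kappa=\varnothing$ has degree $N$. So $E_\infty$ has degree $N$, and the roots of $E_n$ converge to those of $E_\infty$.

Suppose that the roots of $E_n$ lie in $\frac1q\mathbb Z$ for infinitely many $n$. Then $E_n=E_\infty$ for infinitely many $n$. The reciprocal of the leading coefficient of $E_n$ is $H(\delta_n+\mu)/H(\delta_n)$. Put $\beta_i\coloneqq\mu_i+\ell-i$. By~\eqref{eq:Thrall} and the hook-content formula, this ratio equals
\[
\prod_{u\in\mu}\frac{h(u)}{n+c(u)}\ \prod_{i=1}^\ell\ \prod_{r=\ell-i+1}^{\beta_i}(2n+1-2\ell+r)\prod_{1\le i<j\le\ell}\frac{2n+2-2\ell+\beta_i+\beta_j}{2n+2-i-j}.
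\]
This rational function of $n$ takes one value infinitely often, so it is constant.

Suppose that $a$ of the $\beta_i$ are even and $b$ are odd. The number of zeros minus the number of poles in $\frac12+\mathbb Z$ is
\[
\sum_i\lfloor\beta_i/2\rfloor+ab-\binom\ell2=\sum_i\lfloor\beta_i/2\rfloor-\binom a2-\binom b2.
\]
The $\beta_i$ are distinct nonnegative integers. So this quantity is zero only if the even ones are $0,2,\dots,2a-2$ and the odd ones are $1,3,\dots,2b-1$. In that case $\mu$ is a staircase, contrary to hypothesis.
\end{proof}

\begin{remark}
We do not determine all individual shapes for which the one-variable polynomial $\#\SPP^m(\lambda)$ splits over $\mathbb Q$. By Theorem~\ref{thm:new}, such a list must include a family indexed by the solutions of a Pell equation. By Theorem~\ref{thm:main}, only for the double staircases does the factorization persist for the two-variable polynomial $Z_\lambda(m,t)$.
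\end{remark}

\end{document}
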